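\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\pref}{\mathrm{pref}}
\newcommand{\dens}{\mathrm{dens}^*}

\title{Rauzy's conjecture at almost every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andrieu and Vivion recently proved Rauzy's conjecture: for $d\geq3$, a $d$-ary word with rationally independent letter frequencies cannot have constant abelian complexity $d$. We show that this is the first case of an exponential phenomenon which takes place at almost every length. Outside a set of lengths of Banach density zero, the abelian complexity of such a word is at least $2^{(d-1)/2}$, and at least $\lfloor (d+1)^2/4\rfloor$. The first bound has the optimal growth rate: every rationally independent frequency vector is realized by a word whose abelian complexity is at most $2^{d/2+o(d)}$ on a set of lengths with bounded gaps. The second bound is optimal for ternary words. The proof passes from the word to a pair of coverings of $\R^{d-1}$, and then gains a factor $\sqrt2$ in each dimension by minimizing a Perron eigenvalue.
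\end{abstract}

\section{Introduction}

This article is about the small values of the abelian complexity. Let $w$ be an infinite word over a finite alphabet. Its \emph{subwords} are its blocks of consecutive letters. Two finite words are \emph{abelian equivalent} if each letter occurs equally often in both, and the \emph{abelian complexity} $\rho_w(n)$ is the number of equivalence classes among the subwords of $w$ of length $n$. The starting point of the subject is a characterization of Sturmian words, the codings of irrational circle rotations introduced by Morse and Hedlund \cite{MH40}.

\begin{theorem}[Coven and Hedlund, 1973, \cite{CH73}]
If $w$ is not eventually periodic, then $\rho_w(n)\geq2$ for every $n\geq1$. Equality holds for every $n$ if and only if $w$ is Sturmian.
\end{theorem}

In 1983, Rauzy conjectured that ternary words with constant abelian complexity $3$ exist only for exceptional letter frequencies \cite{Rau83}. (The \emph{frequency} $f_w(a)$ of a letter $a$ is the limit of its proportion in the prefixes of $w$.) Richomme, Saari and Zamboni constructed uniformly recurrent examples \cite{RSZ11}, and Currie and Rampersad proved that no recurrent word has constant abelian complexity $d\geq4$ \cite{CR11}. Andrieu and Vivion then settled the conjecture, taking the exceptional frequencies to be those which are linearly dependent over $\Q$.

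\begin{theorem}[Andrieu and Vivion, 2026, \cite{AV26}]\label{th:AV}
Let $d\geq3$, and let $w$ be a $d$-ary word with rationally independent letter frequencies. Then $\rho_w(n)\geq d$ for every $n\geq1$, and every positive integer has a multiple $n$ such that $\rho_w(n)>d$.
\end{theorem}

This theorem does not say how often the value $d$ is exceeded, nor by how much. Its authors expect a large excess. They observe that hypercubic billiard words have eventually constant abelian complexity $2^{d-1}$ \cite{AV23}, and they ask whether this is the least possible value $\kappa(d)$ of $\sup_n\rho_w(n)$. Their lower bound is $\kappa(d)\geq d+1$.

\medskip
We address both points. The \emph{upper Banach density} of $E\subset\N$ is
\[
\dens(E)=\lim_{N\to\infty}\ \max_{j\in\N}\ \frac{|E\cap[j,j+N)|}{N}.
\]
We call $E$ \emph{negligible} if $\dens(E)=0$, and we say that a property holds at \emph{almost every length} if it fails only on a negligible set. Our main result is the following.

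\begin{theorem}\label{th:main}
Let $d\geq2$, and let $w$ be a $d$-ary word with rationally independent letter frequencies. Then, at almost every length $n$,
\[
\rho_w(n)\ \geq\ \max\Big\{2^{(d-1)/2},\ \big\lfloor (d+1)^2/4\big\rfloor\Big\}.
\]
\end{theorem}

No recurrence or balance is assumed. In view of billiard words, one might take the base $\sqrt2$ for a defect of the proof. It is in fact the right base, whatever the frequencies.

\begin{theorem}\label{th:sharp}
Let $\varepsilon>0$, and let $d$ be large enough in terms of $\varepsilon$. Any $d$ positive, rationally independent numbers with sum $1$ are the letter frequencies of a uniformly recurrent word $w$ such that
\[
\rho_w(n)\leq2^{(1/2+\varepsilon)d}
\]
for all $n$ in an infinite set with bounded gaps.
\end{theorem}

Let $\lambda(d)$ be the least integer $k$ such that some $d$-ary word with rationally independent letter frequencies satisfies $\rho_w\leq k$ on a non-negligible set. The two theorems give
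\[
\lambda(d)=2^{d/2+o(d)}.
\]
In particular $\kappa(d)$ grows exponentially. We do not determine $\kappa(d)$, which concerns the largest value of $\rho_w$. Theorem~\ref{th:sharp} shows that, for large $d$, the bound $2^{d-1}$ cannot hold at almost every length.

For small alphabets, the quadratic bound is the better one. It yields a strong form of Rauzy's conjecture, by a proof which is the same for all $d$ and does not use \cite{AV26} or \cite{CR11}.

\begin{corollary}\label{cor:rauzy}
For $d\geq3$, a $d$-ary word with rationally independent letter frequencies satisfies $\rho_w(n)>d$ at almost every length. Moreover, $\lambda(3)=4$.
\end{corollary}

The results can also be read as a statement on arbitrary words, in which the alphabet plays no role.

\begin{corollary}\label{cor:rank}
Let $w$ be an infinite word such that $\rho_w\leq k$ on a non-negligible set. Then the letter frequencies of $w$ exist, and they span a $\Q$-vector space of dimension at most $1+2\log_2k$. The factor $2$ cannot be replaced by a smaller constant.
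\end{corollary}

The geometric part of the proof has a consequence of its own. Nathanson asked which sets of lattice points have the form $(K-K)\cap\Z^m$, where $K$ is compact and $K+\Z^m=\R^m$ \cite{Nat09}. Such a set generates $\Z^m$ and, for $m\geq2$, is not contained in the union of the coordinate axes \cite{Nat09,BJ10,LS10}. We find the order of its least size.

\begin{corollary}\label{cor:nathanson}
The minimum of $|(K-K)\cap\Z^m|$, over all compact sets $K\subset\R^m$ such that $K+\Z^m=\R^m$, is $2^{m/2+o(m)}$.
\end{corollary}

The central tool is Lemma~\ref{lem:cut}, which separates the two ends of a weighted graph while dividing its spectral radius by almost $\sqrt2$. It is a discrete relative of the descent along stable minimal hypersurfaces of Schoen and Yau \cite{SY79}, with a forcing term as in Gromov's $\mu$-bubbles \cite{Gro19}. The sharp constant comes from integrating a differential inequality, as in Stam's proof of the entropy power inequality \cite{Sta59}. The argument needs arbitrarily large scales. This distinguishes it from the related problem of triangulating the projective space $\R\mathrm{P}^m$ with few vertices, where the answer is subexponential \cite{AAK22,FHMNV26}.

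\medskip
Two problems are left open.

\begin{question}
What are the exact values of $\lambda(d)$? We know that $\lambda(d)=2^{d-1}$ for $d=2,3$, that $6\leq\lambda(4)\leq8$, and that $\lambda(d)<2^{d-1}$ for large $d$.
\end{question}

\begin{question}
The lengths produced in the proof of Theorem~\ref{th:sharp} have a very small density. Under the assumptions of Theorem~\ref{th:main}, is $\rho_w(n)\geq2^{d-o(d)}$ for at least half of the lengths?
\end{question}

\paragraph{Outline of the paper.} Section~\ref{sect:setting} explains why we work at almost every length, and sets up the notation. Theorem~\ref{th:main} is proved in Section~\ref{sect:main}. Section~\ref{sect:other} contains the proofs of Theorem~\ref{th:sharp} and of the three corollaries.

\section{Why almost every length is the natural setting}\label{sect:setting}

First, some lengths have to be discarded. The $d$-bonacci word has rationally independent letter frequencies, and its abelian complexity equals $d$ infinitely often (see \cite{RSZ10,Tur15} and the discussion in \cite{AV26}). So the bound $\rho_w(n)\geq d$ cannot be improved for all large $n$.

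Secondly, a non-negligible set need not contain an infinite arithmetic progression. The abelian induction of \cite{AV26}, which cuts $w$ into blocks of equal length, uses all the multiples of a given integer. It is therefore not available here.

Finally, a bound on a non-negligible set is enough to bring the problem into geometry. From now on we put $m=d-1$, and the alphabet is $\{0,1,\ldots,m\}$. For a finite word $u$, let $\ab(u)\in\Z^m$ list the numbers of occurrences of the letters $1,\ldots,m$ in $u$. Among words of a given length, this vector determines the abelian class. If $w$ has letter frequencies, put
\[
\alpha=(f_w(1),\ldots,f_w(m)),\qquad y_j=j\alpha-\ab(\pref_j(w))\in\R^m,
\]
where $\pref_j(w)$ is the prefix of length $j$. The frequencies are rationally independent if and only if $1,\alpha_1,\ldots,\alpha_m$ are. We also have
\begin{equation}\label{eq:Delta}
\rho_w(n)=|\Delta(n)|,\qquad\text{where }\ \Delta(n)=\{y_{j+n}-y_j:j\in\N\}\subset n\alpha+\Z^m.
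\end{equation}

\begin{lemma}\label{lem:bounded}
If $\rho_w\leq k$ on a non-negligible set $E$, then the letter frequencies of $w$ exist and the sequence $(y_j)$ is bounded.
\end{lemma}

\begin{proof}
Let $\beta(n)$ be the largest difference between the numbers of occurrences of a letter in two subwords of length $n$. Sliding a window along $w$ shows that $\beta(n)<\rho_w(n)$. Since every subword extends to the right, we have $|\beta(n+n')-\beta(n)|\leq\beta(n')\leq n'$.

At most $1/\dens(E)$ translates of $E$ can be pairwise disjoint. Take a maximal such family $E+n_1,\ldots,E+n_s$, with $n_i\in\N$. For every $n\in\N$, there are $i$ and $e,e'\in E$ such that $n+e'=n_i+e$. Hence $\beta(n)\leq2k+\max_in_i$.

The largest and the smallest number of occurrences of a letter $a$ in a subword of length $n$ are respectively subadditive and superadditive in $n$, and we have just bounded their difference. By Fekete's lemma, there is a number $f$ such that $nf$ lies between them for all $n$. Thus $f=f_w(a)$, and $(y_j)$ is bounded.
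\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sect:main}

\subsection{Structure of the proof}

A \emph{lattice partition of unity} is a family $p=(p_u)_{u\in\Z^m}$ of smooth functions $\R^m\to[0,1]$ such that:
\begin{itemize}
\item $\sum_up_u=1$;
\item for some $R$, we have $p_u(x)=0$ whenever $|x-u|_\infty>R$;
\item the gradients of the $p_u$ are bounded uniformly in $u$.
\end{itemize}
No periodicity is required. The set of \emph{displacements} of two such families $p$ and $q$ is the finite set
\[
V(p,q)=\{u-v:\ p_u(x)q_v(x)>0\text{ for some }x\in\R^m\}\subset\Z^m.
\]
The proof has two independent steps.

\begin{proposition}[Step 1]\label{prop:step1}
Let $w$ be an $(m+1)$-ary word with rationally independent letter frequencies. If $\rho_w\leq k$ on a non-negligible set, then there are lattice partitions of unity $p,q$ of $\R^m$ such that $|V(p,q)|\leq k$.
\end{proposition}

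\begin{proposition}[Step 2]\label{prop:step2}
Any two lattice partitions of unity $p,q$ of $\R^m$ satisfy
\[
|V(p,q)|\geq\max\Big\{2^{m/2},\ \big\lfloor(m+2)^2/4\big\rfloor\Big\}.
\]
\end{proposition}

Informally, $p$ describes the left end of a subword and $q$ its right end. The density assumption is what allows the two ends to be chosen independently.

\subsection{Step 1: From lengths to partitions of unity}

Let $w$ and $k$ be as in Proposition~\ref{prop:step1}, and put $E=\{n:\rho_w(n)\leq k\}$.

\subsubsection{The word as a density on a group}

Let $\Omega$ be the set of sequences $\xi\in(\R^m)^\Z$ which are coordinatewise limits of shifts $(y_{j+j_i})_j$, with $j_i\to\infty$. By Lemma~\ref{lem:bounded}, it is nonempty and compact. It is invariant under the shift $T$. Fix an ergodic invariant probability measure $\mu$ on $\Omega$, and put $Y(\xi)=\xi_0$. Since $\Delta(n)$ is finite,
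\begin{equation}\label{eq:Y}
Y\circ T^n-Y\in\Delta(n)\quad\text{everywhere on }\Omega.
\end{equation}

We use the following standard facts on the Kronecker factor (see, for example, \cite{EW11}). There are a compact metrizable abelian group $Z$, an element $a$ generating a dense subgroup of $Z$, and a map $\Pi:\Omega\to Z$ which sends $\mu$ to the Haar measure and satisfies $\Pi\circ T=\Pi+a$. Every eigenfunction of $T$ is a constant multiple of a character of $Z$ composed with $\Pi$. If $G\in L^2(\mu)$ is orthogonal to all functions of $\Pi$, then its spectral measure has no atom. Wiener's theorem then shows that, for each $\delta>0$, we have $|\langle G\circ T^n,G\rangle|<\delta$ at almost every length $n$.

By \eqref{eq:Delta} and \eqref{eq:Y}, the functions $e^{2\pi iY_l}$, for $1\leq l\leq m$, are eigenfunctions. After subtracting a constant from $Y$, which does not affect \eqref{eq:Y}, we thus have $Y\equiv\chi(\Pi)\bmod\Z^m$, where $\chi:Z\to\R^m/\Z^m$ is a continuous homomorphism with $\chi(a)=\alpha$. By Kronecker's theorem, $\chi$ is onto. This is the only use of rational independence. Fix an integer $C$ such that $|Y|_\infty\leq C$.

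Consider the locally compact group
\[
\Gamma=\{(z,x)\in Z\times\R^m:\ \chi(z)=x\bmod\Z^m\}.
\]
We identify $\Z^m$ with its discrete subgroup $\{0\}\times\Z^m$, so that $\Gamma/\Z^m=Z$. The Haar measure of $\Gamma$ is obtained by summing over the lifts of $z$ and then integrating over $z\in Z$. Since $\Pi$ is uniformly distributed, the random element $(\Pi,Y)$ of $\Gamma$ has a density $\varphi$. It vanishes for $|x|_\infty>C$, and
\[
0\leq\varphi\leq1,\qquad\sum_{v\in\Z^m}\varphi(\gamma+v)=1\quad\text{for almost every }\gamma\in\Gamma.
\]
Its autocorrelation $c(\gamma)=\int_\Gamma\varphi(\beta)\varphi(\beta+\gamma)\,d\beta$ is continuous, and vanishes for $|x|_\infty>2C$.

\begin{lemma}\label{lem:correlation}
Let $\delta>0$. At almost every length $n$, we have, for all $x\in n\alpha+\Z^m$,
\[
\big|\mu(Y\circ T^n-Y=x)-c(na,x)\big|<\delta.
\]
\end{lemma}

\begin{proof}
For $\theta\in\R^m$, let $G_\theta$ be the difference between $e^{i\theta\cdot Y}$ and its conditional expectation given $\Pi$. This conditional expectation is $\sum_x\varphi(\Pi,x)e^{i\theta\cdot x}$. Therefore
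\[
\langle G_\theta\circ T^n,G_\theta\rangle=\sum_{x\in n\alpha+\Z^m}\big(\mu(Y\circ T^n-Y=x)-c(na,x)\big)e^{i\theta\cdot x}.
\]
Only points with $|x|_\infty\leq2C$ contribute, and no two of them are congruent modulo $Q=4C+1$. By discrete Fourier inversion, each coefficient is bounded in absolute value by the maximum of $|\langle G_\theta\circ T^n,G_\theta\rangle|$ over $\theta\in\frac{2\pi}{Q}\{0,\ldots,Q-1\}^m$. This finite set does not depend on $n$, so the maximum is less than $\delta$ at almost every length.
\end{proof}

\begin{lemma}\label{lem:Sigma}
There are a set $V\subset\Z^m$ with $|V|\leq k$ and a compact set $\Sigma\subset\Gamma$ of positive measure such that $c(\sigma+v)=0$ for all $\sigma\in\Sigma$ and $v\in\Z^m\setminus V$.
\end{lemma}

\begin{proof}
Let $S_\delta$ be the set of points of $Z$ which have at most $k$ lifts $\gamma$ with $c(\gamma)>\delta$. It is closed. By \eqref{eq:Y} and Lemma~\ref{lem:correlation}, we have $na\in S_\delta$ for all $n\in E$ outside a negligible set. As the rotation by $a$ is uniquely ergodic, the measure of $S_\delta$ is at least $\dens(E)$. The sets $S_\delta$ decrease as $\delta\to0$, so their intersection has positive measure too.

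If $\gamma$ lifts a point of this intersection, the set $\{v\in\Z^m:c(\gamma+v)>0\}$ has at most $k$ elements. There are countably many such sets, so one of them, $V$, occurs for a set of $\gamma$ of positive measure. Take for $\Sigma$ a compact subset of the latter with positive measure.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:step1}}

We first embed $\R^m$ in $\Gamma$. Since $\chi$ is onto, its dual map embeds $\Z^m$ in $\widehat Z$. The group $\R^m$ is divisible, so the inclusion $\Z^m\to\R^m$ extends to a homomorphism $\widehat Z\to\R^m$. By duality we get a continuous homomorphism $\R^m\to Z$ which lifts the projection $\R^m\to\R^m/\Z^m$ through $\chi$. Its graph gives a continuous homomorphism $\iota:\R^m\to\Gamma$ such that the second coordinate of $\iota(x)$ is $x$.

Next, we smooth $\varphi$. Put $M=(2C+3)^m$. Let $\beta=\beta_0+\iota(\xi)$, where $\beta_0\in\Gamma$ has a continuous density, $\xi\in\R^m$ has a smooth density, and the two are independent and supported near $0$. Let $\beta'$ be an independent copy of $\beta$. Translation is continuous in $L^1(\Gamma)$. So, if the supports are small enough, the average over $\sigma\in\Sigma$ of $\mathbb P(\sigma+\beta'-\beta\notin\Sigma)$ is less than $1/(4M^2)$. Fix $\sigma_0\in\Sigma$ such that
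\[
\mathbb P(\sigma_0+\beta'-\beta\notin\Sigma)<\frac1{4M^2}.
\]
We may also assume that the second coordinate of $\beta$ lies in $[-1,1]^m$. Put $\widetilde\varphi(\gamma)=\E\,\varphi(\gamma+\beta)$. For every $\gamma$ we have $\sum_v\widetilde\varphi(\gamma+v)=1$, and this sum has at most $M$ nonzero terms. The functions $x\mapsto\widetilde\varphi(\gamma+\iota(x))$ are smooth, with gradients bounded uniformly in $\gamma$.

Let $v\notin V$. For each $\sigma\in\Sigma$, the product $\varphi(\cdot)\varphi(\cdot+\sigma+v)$ vanishes almost everywhere, by Lemma~\ref{lem:Sigma}. The pair $(\beta,\beta')$ has a density, so Fubini's theorem gives, for \emph{every} $\gamma\in\Gamma$,
\begin{equation}\label{eq:small}
\widetilde\varphi(\gamma)\,\widetilde\varphi(\gamma+\sigma_0+v)
=\E\big[\varphi(\gamma+\beta)\,\varphi(\gamma+\sigma_0+v+\beta')\big]<\frac1{4M^2}.
\end{equation}

Finally, let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ up to $1/(2M)$ and to $1$ from $1/M$ on. Define $p_u(x)$ and $q_v(x)$ by normalizing the two families
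\[
\zeta\big(\widetilde\varphi(\iota(x)-u)\big),\qquad\zeta\big(\widetilde\varphi(\iota(x)+\sigma_0-v)\big)
\]
so that each has sum $1$. The normalizing sums are at least $1$, so $p$ and $q$ are lattice partitions of unity. If $p_u(x)q_v(x)>0$, then \eqref{eq:small}, applied with $\gamma=\iota(x)-u$, forces $u-v\in V$. Thus $V(p,q)\subset V$, and Proposition~\ref{prop:step1} is proved.

\subsection{Step 2: Counting the displacements}

Let $p,q$ be lattice partitions of unity, and write $V=V(p,q)$.

\subsubsection{The quadratic bound}

Put $A(x)=\sum_up_u(x)u$ and $B(x)=\sum_vq_v(x)v$. For $s\in[0,1]$, the map $\Phi=sA+(1-s)B$ has bounded derivatives, and $\Phi(x)-x$ is bounded. Replacing $d\Phi_i$ by $dx_i$ one index at a time, we see that
\[
d\Phi_1\wedge\cdots\wedge d\Phi_m-dx_1\wedge\cdots\wedge dx_m
\]
is the differential of a bounded form. By Stokes' formula, the mean of $\det D\Phi$ over large cubes tends to $1$. Now expand
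\[
\det D\Phi=\sum_{j=0}^ms^j(1-s)^{m-j}J_j,
\]
where $J_j$ is a sum of determinants with $j$ columns taken from $DA$ and $m-j$ columns taken from $DB$. The polynomials $s^j(1-s)^{m-j}$ are linearly independent, and $1=\sum_j\binom mjs^j(1-s)^{m-j}$. Hence the mean of $J_j$ tends to $\binom mj$.

Take $j=\lfloor m/2\rfloor$ and a point $x$ such that $J_j(x)\neq0$. Let $F=\{u:p_u(x)>0\}$ and $G=\{v:q_v(x)>0\}$, and pick $u_0\in F$, $v_0\in G$. The gradient of $p_u$ vanishes where $p_u$ does, and these gradients have sum zero. So the columns of $DA(x)$ lie in the span of $F-u_0$. Likewise, those of $DB(x)$ lie in the span of $G-v_0$. By multilinearity, there are $u_1,\ldots,u_j\in F$ and $v_1,\ldots,v_{m-j}\in G$ such that the vectors $u_i-u_0$ and $v_l-v_0$ together form a basis of $\R^m$. The displacements $u_i-v_l$, for $0\leq i\leq j$ and $0\leq l\leq m-j$, are then distinct. Therefore
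\[
|V|\geq(j+1)(m-j+1)=\big\lfloor(m+2)^2/4\big\rfloor.
\]

\subsubsection{The cutting lemma}

In what follows, a \emph{weighted graph} is a nonzero symmetric matrix $\omega$ with nonnegative entries, indexed by a finite set $I$, whose positive entries (the \emph{edges}) form a connected graph on $I$. By the Perron--Frobenius theorem, its operator norm $\|\omega\|$ is a simple eigenvalue with a positive eigenvector, and is a nondecreasing function of the entries.

\begin{lemma}[Cutting lemma]\label{lem:cut}
For every $\varepsilon>0$ there is an integer $L$ with the following property. Let $\omega$ be a weighted graph on $I$. Let $\ell:I\to\R$ vary by at most $1$ along each edge, and satisfy $|\ell|\geq2L$ somewhere. Then there is $g:I\to\R$, positive where $\ell\geq2L$ and negative where $\ell\leq-2L$, such that
\[
\Big\|\Big(\omega(i,j)\,e^{-g(i)g(j)}\Big)_{i,j}\Big\|\leq\frac{e^\varepsilon}{\sqrt2}\,\|\omega\|.
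\]
\end{lemma}

It is essential that $L$ does not depend on the graph. We will find $g$ by minimizing a norm, so we first compute variations.

Let $A$ be a weighted graph, with norm $\Lambda$ and positive unit eigenvector $\psi$. Then $\pi(i,j)=\psi(i)A(i,j)\psi(j)/\Lambda$ is a symmetric probability distribution on the edges, with marginals $\psi^2$. Let $(U,U')$ be a random pair with law $\pi$. Inside expectations, a function $\phi$ on $I$ stands for $\phi(U)$, and $\phi'$ for $\phi(U')$. A matrix $X$ stands for $X(U,U')$, and $X^*$ for $X(U',U)$.

\begin{lemma}\label{lem:variation}
Let $Y_1,Y_2$ be real symmetric matrices, and let $\Lambda(t)$ be the norm of the matrix with entries $A(i,j)\exp\big(tY_1(i,j)+\frac{t^2}2Y_2(i,j)\big)$.
\begin{enumerate}
\item We have $\dot\Lambda(0)=\Lambda\,\E Y_1$.
\item If $Y_1=X+X^*$ with $\E[X\mid U]=0$, then $\ddot\Lambda(0)\leq\Lambda\,(\E Y_2+4\,\E X^2)$.
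\end{enumerate}
\end{lemma}

\begin{proof}
Assertion 1 is the formula for the derivative of a simple eigenvalue. For Assertion 2, let $P$ be the operator $\phi\mapsto\E[\phi'\mid U]$, which is conjugate to $A/\Lambda$ through multiplication by $\psi$. The function $b=\E[Y_1\mid U]$ has mean zero, so $b=\phi-P\phi$ for some $\phi$. The formula for the second derivative of a simple eigenvalue reads
\[
\ddot\Lambda(0)/\Lambda=\E\big[Y_2+Y_1^2\big]+2D,\qquad\text{where }\ D=\E[b\phi]=\tfrac12\E(\phi-\phi')^2.
\]
We bound $D$ by a forward--backward argument, in the spirit of \cite{LZ88}. The matrix $W=X^*-X$ is antisymmetric, and $\E[W\mid U]=b$. Hence
\[
D=\E[W\phi]=\tfrac12\E[W(\phi-\phi')]\leq\tfrac12\sqrt{\E W^2}\,\sqrt{2D},
\]
that is, $2D\leq\E W^2$. It remains to note that $\E Y_1^2+\E W^2=4\,\E X^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $0<\delta<1/4$, and let $L$ be large in terms of $\delta$. Put
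\[
h=\min\{1,\max\{0,2-|\ell|/L\}\}.
\]
This function equals $1$ where $|\ell|\leq L$, vanishes exactly where $|\ell|\geq2L$, and varies by at most $1/L$ along each edge. Let $\Fcal$ be the affine space of functions $g:I\to\R$ which equal $\delta^{-1/2}\operatorname{sign}(\ell)$ where $h=0$. For $g\in\Fcal$ and $\tau\in[\delta,1-\delta]$, define
\[
A_{\tau,g}(i,j)=\omega(i,j)\exp\Big(-g(i)g(j)+\frac{1-\tau}2\big(G(i)+G(j)\big)\Big),\qquad G=g^2+1-h^2\geq0,
\]
and put $e(\tau)=\inf_{g\in\Fcal}\log\|A_{\tau,g}\|$.

\medskip\noindent\emph{The infimum is attained.} A bound on $\|A_{\tau,g}\|$ bounds each entry. It therefore bounds $\frac\delta2g(j)^2-g(i)g(j)$ from above on each edge $(i,j)$, and so bounds $|g(j)|$ in terms of $|g(i)|$. The graph is connected, and $g$ is prescribed at one vertex at least. Hence the sublevel sets of $\|A_{\tau,g}\|$ are compact in $[\delta,1-\delta]\times\Fcal$. It follows that the infimum is attained and that $e$ is continuous.

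\medskip\noindent\emph{The initial value.} The exponent in $A_{\tau,g}(i,j)$ can be written
\[
\tfrac12\big(g(i)-g(j)\big)^2+\tfrac12\sum_{l=i,j}\Big((1-\tau)\big(1-h(l)^2\big)-\tau g(l)^2\Big).
\]
Take $\tau=\delta$ and $g=\delta^{-1/2}\max\{-1,\min\{1,\ell/L\}\}$. At each vertex, either $h=1$ or $\delta g^2=1$, so the terms of the sum are nonpositive. Thus
\begin{equation}\label{eq:initial}
e(\delta)\leq\log\|\omega\|+\frac1{2\delta L^2}.
\end{equation}

\medskip\noindent\emph{The first variation.} Fix $\tau$ and a minimizer $g$. From now on, expectations refer to the graph $A=A_{\tau,g}$. Put $a(i,j)=(1-\tau)g(i)-g(j)$. Let $\eta:I\to\R$ vanish where $h=0$. Replacing $g$ with $g+t\eta$ changes $A$ as in Lemma~\ref{lem:variation}, with
\[
Y_1=X+X^*,\quad X(i,j)=\eta(i)a(i,j),\quad Y_2(i,j)=\big(\eta(i)-\eta(j)\big)^2-\tau\big(\eta(i)^2+\eta(j)^2\big).
\]
Taking for $\eta$ the indicator function of a vertex, we obtain $\E[a\mid U=i]=0$, that is,
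\begin{equation}\label{eq:first}
\E[g'\mid U=i]=(1-\tau)g(i)\qquad\text{whenever }h(i)>0.
\end{equation}

\medskip\noindent\emph{The second variation.} Now take $\eta=h$. By \eqref{eq:first}, we have $\E[X\mid U]=0$. Since $g$ is a minimizer, Assertion 2 of Lemma~\ref{lem:variation} gives
\[
2\tau\,\E h^2\leq\E(h-h')^2+4\,\E[h^2a^2].
\]
The first term on the right is at most $L^{-2}$. For the second, we use \eqref{eq:first}, the symmetry of $\pi$, and the bound $|h^2-h'^2|\leq2/L$:
\[
\E[h^2a^2]=\E[h^2g'^2]-(1-\tau)^2\,\E[h^2g^2]
=\E[h'^2g^2]-(1-\tau)^2\,\E[h^2g^2]
\leq\Big(\tau(2-\tau)+\frac2L\Big)\E g^2.
\]
Since $\tau\geq\delta$, it follows that
\[
\E h^2\leq\frac1{2\delta L^2}+\Big(2(2-\tau)+\frac4{\delta L}\Big)\E g^2.
\]
The coefficient of $\E g^2$ is larger than $1$. Adding $1-\E h^2\geq0$ to both sides, we get
\[
1\leq\frac1{2\delta L^2}+\Big(2(2-\tau)+\frac4{\delta L}\Big)\E G.
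\]
If $L$ is large enough in terms of $\delta$ alone, this implies
\begin{equation}\label{eq:G}
\E G\geq\frac1{2(2-\tau)}-\delta.
\end{equation}

\medskip\noindent\emph{Integration.} By Assertion 1 of Lemma~\ref{lem:variation}, the derivative of $\log\|A_{\tau,g}\|$ with respect to $\tau$, for fixed $g$, is $-\E G$. As $e(\tau+t)\leq\log\|A_{\tau+t,g}\|$, with equality at $t=0$, the upper right derivative of $e$ at $\tau$ is at most $-\E G$. The function $e$ is continuous, so \eqref{eq:initial} and \eqref{eq:G} yield
\[
e(1-\delta)\leq\log\|\omega\|+\frac1{2\delta L^2}+\delta-\frac12\log\frac{2-\delta}{1+\delta}.
\]
For $\delta$ small and then $L$ large, the right-hand side is at most $\log\|\omega\|-\frac12\log2+\varepsilon$. Let $g$ be a minimizer for $\tau=1-\delta$. It has the required signs, and $A_{1-\delta,g}(i,j)\geq\omega(i,j)e^{-g(i)g(j)}$ because $G\geq0$. This proves the lemma.
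\end{proof}

\subsubsection{The exponential bound}

Let $R\geq1$ be an integer which bounds the supports of both $p$ and $q$, as in the definition. Then $V\subset[-2R,2R]^m$. Fix $\varepsilon>0$, let $L$ be given by Lemma~\ref{lem:cut}, and put $N=4RL+R$.

Let $I$ be the disjoint union of two copies $I_p$ and $I_q$ of $\Z^m\cap[-N-R,N+R]^m$. Join $u\in I_p$ and $v\in I_q$ by an edge of weight $1$ when $u-v\in V$. Each row of this symmetric matrix has sum at most $|V|$, so its norm is at most $|V|$. To make the graph connected, add a very small weight to every pair of vertices whose positions are at sup-distance at most $2R$. We obtain a weighted graph $\omega_0$ with $\|\omega_0\|\leq|V|+\varepsilon$.

For $1\leq l\leq m$, the function $\ell_l(u)=u_l/(2R)$ varies by at most $1$ along the edges. Apply Lemma~\ref{lem:cut} successively with $\ell_1,\ldots,\ell_m$, each time to the graph produced by the previous step. The edge set never changes. We get functions $g_1,\ldots,g_m$ such that the matrix
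\[
\omega_m(i,j)=\omega_0(i,j)\exp\Big(-\sum_{l=1}^mg_l(i)g_l(j)\Big)
\]
satisfies
\begin{equation}\label{eq:omega}
\|\omega_m\|\leq e^{m\varepsilon}\,2^{-m/2}\,(|V|+\varepsilon).
\end{equation}

For $x\in[-N,N]^m$, put
\[
P_l(x)=\sum_{u\in I_p}p_u(x)g_l(u),\qquad Q_l(x)=\sum_{v\in I_q}q_v(x)g_l(v).
\]
On the face $x_l=N$, only vertices with $\ell_l\geq2L$ contribute, so $P_l+Q_l>0$. On the opposite face, $P_l+Q_l<0$. By the Poincar\'e--Miranda theorem, there is a point $x$ at which $P_l+Q_l=0$ for every $l$.

Test $\omega_m$ on the vector with entries $\sqrt{p_u(x)}$ on $I_p$ and $\sqrt{q_v(x)}$ on $I_q$, whose squared norm is $2$. We have $\omega_0(u,v)\geq1$ whenever $p_u(x)q_v(x)>0$. By Jensen's inequality,
\begin{align*}
\|\omega_m\|&\geq\sum_{u,v}\sqrt{p_u(x)q_v(x)}\;\omega_m(u,v)
\geq\sum_{u,v}p_u(x)q_v(x)\exp\Big(-\sum_lg_l(u)g_l(v)\Big)\\
&\geq\exp\Big(-\sum_lP_l(x)Q_l(x)\Big)=\exp\Big(\sum_lP_l(x)^2\Big)\geq1.
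\end{align*}
Comparing with \eqref{eq:omega} and letting $\varepsilon\to0$, we find $|V|\geq2^{m/2}$. Proposition~\ref{prop:step2} is proved.

\subsection{Conclusion of the proof of Theorem~\ref{th:main}}

Let $k$ be the largest integer strictly below the bound of Theorem~\ref{th:main}. If the set $\{n:\rho_w(n)\leq k\}$ were not negligible, Proposition~\ref{prop:step1} would give two lattice partitions of unity of $\R^{d-1}$ with at most $k$ displacements. Proposition~\ref{prop:step2} rules this out. \qed

\section{Proofs of Theorem~\ref{th:sharp} and of the corollaries}\label{sect:other}

\subsection{A covering with few neighbours}

Two points of a unit ball can be at distance $2$, but in high dimension most pairs are at distance about $\sqrt2$. We use this to build a covering in which only such pairs of lattice points are neighbours.

\begin{proposition}\label{prop:thin}
For every $\varepsilon>0$ and all large $b$, there is a compact set $K\subset\R^b$ such that $K+\Z^b=\R^b$ and $|(K-K)\cap\Z^b|\leq2^{(1/2+\varepsilon)b}$.
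\end{proposition}

We rely on two published results.
\begin{itemize}
\item \emph{Smooth lattice coverings} (Ordentlich, Regev and Weiss \cite[Theorem 1.1]{ORW23}). Let $\mathcal K\subset\R^b$ be a convex body of volume at least $b^4$, and let $\mathcal L$ be a Haar--Siegel random lattice of covolume $1$. With probability tending to $1$ as $b\to\infty$, uniformly in $\mathcal K$, every translate of $\mathcal K$ contains between $\frac12\mathrm{vol}(\mathcal K)$ and $\frac32\mathrm{vol}(\mathcal K)$ points of $\mathcal L$.
\item \emph{The nerve theorem} (Bj\"orner \cite[Theorem 10.6]{Bjo95}). Let a finite simplicial complex be covered by subcomplexes, such that every nonempty intersection of $t$ of them is $(k-t+1)$-connected. Then the complex is $k$-connected if and only if the nerve of the cover is.
\end{itemize}

The next lemma is known in several forms \cite{Mes01,Kah09}; we include the short proof. Every vertex counts as a neighbour of itself.

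\begin{lemma}\label{lem:clique}
Let $k\geq0$. If, in a finite nonempty graph, every set of at most $2k+2$ vertices has a common neighbour, then the clique complex of the graph is $k$-connected.
\end{lemma}

\begin{proof}
We argue by induction on $k$. Cover the complex by the clique complexes of the neighbourhoods of the vertices. Each is a cone. Any $2k+2$ of them meet, so the nerve is $k$-connected. Consider the intersection of $t$ of them, with $2\leq t\leq k+1$; for larger $t$ there is nothing to check. Any $2(k-t+1)+2$ vertices of this intersection, together with the $t$ centres, make at most $2k+2$ vertices. They thus have a common neighbour, which lies in the intersection. By induction the intersection is $(k-t+1)$-connected, and the nerve theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
For $0<a<1/4$, put
\[
s=\sqrt{2+3a},\qquad r=\sqrt{1-a^2/(1+a)}.
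\]
Fix $a$ so small that $s/r<2^{1/2+\varepsilon}$. Write $B(x,\varrho)$ for the closed Euclidean ball. By the theorem on smooth coverings and a rescaling, for large $b$ there is a lattice $\mathcal L\subset\R^b$ such that
\begin{equation}\label{eq:count}
\tfrac12\,b^4(\varrho/r)^b\leq|\mathcal L\cap B(x,\varrho)|\leq\tfrac32\,b^4(\varrho/r)^b\qquad\text{for all }x\in\R^b,\ \varrho\in\{r,1,s\}.
\end{equation}
Declare two points of $\mathcal L$ to be neighbours if their distance is at most $s$.

Let $x\in\R^b$ and $1\leq\varrho\leq\sqrt{1+a}$. We claim that the clique complex on $\mathcal L\cap B(x,\varrho)$ is $(b-1)$-connected. Take $x$ as the origin, and let $|u|\leq\varrho$. If $|z|\leq1$ and $|z-u|>s$, then $\langle z,u\rangle<-a$, and hence
\[
\Big|z+\frac a{1+a}u\Big|^2\leq1-\frac{2a^2}{1+a}+\frac{a^2}{1+a}=r^2.
\]
By \eqref{eq:count}, each vertex $u$ therefore has at most $\frac32b^4$ non-neighbours in $B(x,1)$. This ball contains at least $\frac12b^4r^{-b}$ points of $\mathcal L$. For large $b$, any $2b$ vertices thus have a common neighbour, and the claim follows from Lemma~\ref{lem:clique}.

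Choose an $\mathcal L$-invariant triangulation of $\R^b$ whose simplices have diameter at most $\delta$, where $1+b\delta\leq\sqrt{1+a}$. To a simplex $\sigma$ with barycentre $x_\sigma$, attach the clique complex $C_\sigma$ on $\mathcal L\cap B(x_\sigma,1+\delta\dim\sigma)$. It is $(b-1)$-connected, and it contains $C_{\sigma'}$ for every face $\sigma'$ of $\sigma$. The lattice acts freely on the simplices. Extending skeleton by skeleton, on one simplex in each orbit, we obtain a continuous $\mathcal L$-equivariant map from $\R^b$ to the clique complex of $\mathcal L$ which sends each $\sigma$ into $C_\sigma$.

Let $\phi_u(x)$, for $u\in\mathcal L$, be the barycentric coordinates of the image of $x$. They satisfy $\phi_u(x)=\phi_0(x-u)$ and vanish for $|x-u|>2$. So at most $M$ of them are nonzero at any point, for some constant $M$. The set $K=\{\phi_0\geq1/M\}$ is then compact, and $K+\mathcal L=\R^b$. If $x$ and $x-u$ both lie in $K$, with $u\in\mathcal L$, then $\phi_0(x)\phi_u(x)>0$, so $0$ and $u$ are neighbours. By \eqref{eq:count},
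\[
|(K-K)\cap\mathcal L|\leq\tfrac32\,b^4(s/r)^b\leq2^{(1/2+\varepsilon)b}
\]
for large $b$. A linear map taking $\mathcal L$ to $\Z^b$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

A word advances by one letter at a time, whereas the set $K$ may call for long jumps. We get around this by splitting the alphabet into groups, and letting one group jump at a time.

Fix $b$ and $K$ as in Proposition~\ref{prop:thin}, with $\varepsilon/2$ in place of $\varepsilon$. Let $D\geq1$ be an integer such that $K\subset[-D,D]^b$. These data depend only on $\varepsilon$. Let $f_0,\ldots,f_m$ be the prescribed frequencies, and put $\alpha=(f_1,\ldots,f_m)$.

Split the letters $1,\ldots,m$ into $t\leq m$ groups, all of size $b$ except perhaps the last one. Let $K_i=K$ if the $i$-th group has size $b$, and let $K_i$ be the unit cube of the appropriate dimension otherwise. Let $V_i$ be the set of integer points of $K_i-K_i$. Put $\mathbf K=\prod_iK_i\subset\R^m$ and $\mathbf V=\prod_iV_i$. Then
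\[
\mathbf K+\Z^m=\R^m,\qquad|\mathbf V|\leq3^b\,2^{(1/2+\varepsilon/2)m}.
\]

\medskip\noindent\emph{The word.} Put $\nu=b(4D+1)$. Choose an integer $q$ such that $qf_0\geq t\nu$ and $q\alpha_l\geq2D$ for all $l$. For each $j\in\N$, choose $z_j\in\Z^m$ with $jq\alpha-z_j\in\mathbf K$. Then
\[
z_{j+1}-z_j=c+e_j,\qquad\text{where }\ c_l=\lfloor q\alpha_l\rfloor-2D\geq0\ \text{ and }\ e_j\in\{0,\ldots,4D+1\}^m.
\]
Fix a word $u$ of length $q-t\nu$ with $\ab(u)=c$. It exists because $\sum_lc_l\leq q(1-f_0)$. For $1\leq i\leq t$, let $u_{j,i}$ be a word of length $\nu$ which contains each letter $l$ of the $i$-th group exactly $(e_j)_l$ times, its other letters being $0$. Define
\[
B_j=u\,u_{j,1}\cdots u_{j,t},\qquad w=B_0B_1B_2\cdots.
\]
Each block $B_j$ has length $q$, and $\ab(B_j)=z_{j+1}-z_j$. Therefore $\ab(v)-|v|\alpha$ is bounded over all subwords $v$ of $w$. In particular, $w$ has the prescribed frequencies.

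\medskip\noindent\emph{The lengths.} By compactness, there is $\delta>0$ such that the integer points at sup-distance less than $\delta$ from $\mathbf K-\mathbf K$ are those of $\mathbf V$. The integers $s\geq1$ such that $|sq\alpha-z|_\infty<\delta$ for some $z\in\Z^m$ form an infinite set with bounded gaps. For such $s$ and $z$,
\begin{equation}\label{eq:z}
z_{j+s}-z_j-z\in\mathbf V\qquad\text{for all }j\in\N.
\end{equation}

Let $v$ be a subword of length $sq$. It starts after a proper prefix of some block $B_j$, and ends after the prefix of $B_{j+s}$ of the same length. If this prefix is no longer than $u$, then $\ab(v)=z_{j+s}-z_j$. Otherwise the prefix ends in $u_{j,i}$ for some $i$, and:
\begin{itemize}
\item on the groups after the $i$-th, $\ab(v)$ agrees with $z_{j+s}-z_j$;
\item on the groups before the $i$-th, $\ab(v)$ agrees with $z_{j+s+1}-z_{j+1}$;
\item on the $i$-th group, each coordinate of $\ab(v)$ is within $4D+1$ of that of $z_{j+s}-z_j$.
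\end{itemize}
In all cases, \eqref{eq:z} shows that for some $i$ the vector $\ab(v)-z$ has its $i'$-th component in $V_{i'}$ for every $i'\neq i$, and the coordinates of its $i$-th component in $[-6D-1,6D+1]$. Hence
\[
\rho_w(sq)\leq t\,(12D+3)^b\,|\mathbf V|\leq d\,(36D+9)^b\,2^{(1/2+\varepsilon/2)d}.
\]
This is at most $2^{(1/2+\varepsilon)d}$ as soon as $d$ is large in terms of $\varepsilon$.

Finally, replace $w$ with a uniformly recurrent word in its orbit closure. Its subwords are subwords of $w$, so it has the same frequencies and its abelian complexity is no larger. \qed

\subsection{Proof of Corollary~\ref{cor:rauzy}}

For $d\geq3$ we have $(d+1)^2/4\geq d+1$, so the first assertion and the bound $\lambda(3)\geq4$ follow from Theorem~\ref{th:main}. Cubic billiard words with rationally independent letter frequencies have abelian complexity at most $4$ \cite{AV23}, which gives $\lambda(3)\leq4$. \qed

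\subsection{Proof of Corollary~\ref{cor:rank}}

The frequencies exist by Lemma~\ref{lem:bounded}. Let $r$ be the dimension of their span; we may assume $r\geq2$. The span contains $1$, so it has a basis made of $1$ and of the frequencies of $r-1$ letters. Merge all the other letters into a single one. The result is an $r$-ary word with rationally independent letter frequencies, and its abelian complexity is at most that of $w$. Theorem~\ref{th:main} gives $k\geq2^{(r-1)/2}$. The factor $2$ is optimal by Theorem~\ref{th:sharp}. \qed

\subsection{Proof of Corollary~\ref{cor:nathanson}}

The upper bound is Proposition~\ref{prop:thin}. Conversely, let $K$ be compact with $K+\Z^m=\R^m$. A small enough bounded open neighbourhood $O$ of $K$ satisfies $(O-O)\cap\Z^m=(K-K)\cap\Z^m$. Take a smooth function $\phi\geq0$, supported in $O$ and positive on $K$, and put
\[
p_u(x)=\frac{\phi(x-u)}{\sum_{v\in\Z^m}\phi(x-v)}.
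\]
This is a lattice partition of unity, and $V(p,p)\subset(K-K)\cap\Z^m$. By Proposition~\ref{prop:step2}, the latter set has at least $2^{m/2}$ elements. \qed

\end{document}
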